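\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,enumerate,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{conjecture}[thmA]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cL}{\mathcal{L}}
\newenvironment{enumerateroman}{\begin{enumerate}[\textup{(}i\textup{)}]}{\end{enumerate}}

\begin{document}

\title[Neckpinches of positively curved hypersurfaces]
{Neckpinches of Positively Curved Hypersurfaces under Mean Curvature Flow in Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct embedded two-spheres of positive Gauss curvature in $\Sp^3$ whose mean curvature flow becomes singular without shrinking to a point. This disproves, in dimension two, the conjecture that a hypersurface of a sphere with $|h|^2<\alpha(n,H,c)$ flows to a round point or a great sphere. The examples come from a theorem valid in every dimension $n\geqslant2$: strict convexity is maximal among connected open conditions on the principal curvatures which force convergence. In particular, no lower bound on the sectional curvature smaller than the ambient curvature prevents a neckpinch. We also find the critical coefficient in the quadratic pinching problem for mean convex surfaces.
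\end{abstract}

\maketitle

\section{Introduction}

Let $M_0=F_0(M^n)$ be a closed hypersurface in the sphere $\Sp^{n+1}(1/\sqrt c)$ of curvature $c>0$. Its mean curvature flow is the maximal smooth solution $M_t=F(M,t)$, $0\leqslant t<T$, of
\begin{equation}
 \frac{\partial F}{\partial t}=\vec H,\qquad F(\cdot,0)=F_0 .
\end{equation}
We write $h$ for the second fundamental form, $\lambda=(\lambda_1\leqslant\dots\leqslant\lambda_n)$ for the principal curvatures, and $H=\sum\lambda_i$. We say that the flow \emph{converges} if it shrinks to a round point in finite time or tends to a totally geodesic sphere as $t\to\infty$.

Following his work on convex hypersurfaces \cite{H84,H86}, Huisken \cite{H87} found a criterion for convergence which allows principal curvatures of both signs.

\begin{thmA}\label{A}
The flow converges if $M_0$ satisfies
\[
 |h|^2<\tfrac1{n-1}H^2+2c\quad(n\geqslant3),\qquad
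 |h|^2<\tfrac34H^2+\tfrac43c\quad(n=2).
\]
\end{thmA}

For convex hypersurfaces no pinching is needed. The next statement is a special case of a theorem of Gerhardt \cite{Ge}.

\begin{thmA}\label{B}
If $n\geqslant2$ and $\lambda_1>0$ on $M_0$, then the flow shrinks to a round point.
\end{thmA}

The sharp threshold in the rigidity theorem for constant mean curvature hypersurfaces, and in the topological sphere theorem of Shiohama and Xu \cite{SX}, is
\[
 \alpha(n,H,c)=nc+\frac{n}{2(n-1)}H^2-\frac{n-2}{2(n-1)}\sqrt{H^4+4(n-1)cH^2}.
\]
Liu, Xu, Ye and Zhao \cite{LXYZ} proposed that it is the threshold for the flow as well. Lei and Xu \cite{LX} state the hypersurface case as follows.

\begin{conjecture}\label{C}
If a closed hypersurface of $\Sp^{n+1}(1/\sqrt c)$ satisfies $|h|^2<\alpha(n,H,c)$, then its mean curvature flow converges.
\end{conjecture}

For $n\geqslant3$, Lei and Xu \cite{LX} proved convergence under a pinching function which equals $\alpha$ when $|H|$ is large. See \cite{LX2,Pu} for extensions to higher codimension.

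For $n=2$ we have $\alpha=H^2+2c$. By the Gauss equation, Conjecture \ref{C} then says that every surface of positive Gauss curvature converges. The gradient terms in the evolution equations are known to obstruct the usual proof by the maximum principle \cite{H87,BN}. Andrews \cite{A02} did deform all such surfaces to points or great spheres, but by a fully nonlinear flow. In hyperbolic space, positive Ricci curvature is enough for the mean curvature flow itself, by work of Andrews and Chen \cite{AC}. To our knowledge, it has remained open whether the mean curvature flow of a positively curved hypersurface of the sphere can fail to converge.

We show that it can. Let $M_0$ be embedded in an open hemisphere, and let $K_t$ be the compact region of the hemisphere bounded by $M_t$. We say that the flow \emph{pinches off} if $T<\infty$ and some fixed open ball lies in $K_t$ for all $t<T$. Such a flow does not converge.

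\begin{theorem}\label{surf}
For any $\delta,\Lambda>0$ there is a smoothly embedded two-sphere in $\Sp^3(1/\sqrt c)$ with
\[
 H>\Lambda\qquad\text{and}\qquad |h|^2<H^2+\delta c
\]
whose mean curvature flow pinches off. In particular, Conjecture \ref{C} is false for $n=2$.
\end{theorem}

\begin{remark}
The same surfaces disprove the case $n=2$ of the conjecture on weak pinching at the end of \cite{LX}. Since $\Lambda$ is arbitrary, no pinching function which equals $\alpha$ for large $H$ gives convergence for surfaces. Thus the main theorem of \cite{LX} has no two-dimensional analogue.
\end{remark}

Theorem \ref{surf} follows from our main result, which holds in all dimensions.

\begin{theorem}\label{main}
Let $n\geqslant2$, $\delta>0$, and $a=(0,a_1,\dots,a_{n-1})$ with $0<a_1\leqslant\dots\leqslant a_{n-1}$. There is a smoothly embedded $n$-sphere $M_0\subset\Sp^{n+1}(1/\sqrt c)$, contained in a ball of radius $\delta$, such that
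\begin{enumerateroman}
 \item at each point, either $\lambda_1>0$ or $|\lambda-a|<\delta$,
 \item $\lambda_1+\lambda_2>a_1/6$ everywhere,
 \item the mean curvature flow of $M_0$ pinches off.
\end{enumerateroman}
Every hypersurface sufficiently $C^2$-close to $M_0$ has the same properties.
\end{theorem}

Consequently the hypothesis of Theorem \ref{B} cannot be relaxed near any boundary point of the positive cone.

\begin{corollary}\label{max}
Let $n\geqslant 2$, and let $\mathcal U$ be a connected, relatively open subset of $\{\lambda_1\leqslant\dots\leqslant\lambda_n\}$ which properly contains $\{\lambda_1>0\}$. Then there is an embedded sphere in $\Sp^{n+1}(1/\sqrt c)$ with $\lambda\in\mathcal U$ everywhere whose flow pinches off.
\end{corollary}

A hypersurface with sectional curvature greater than $c$ is strictly convex, so its flow converges. This intrinsic bound turns out to be optimal.

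\begin{corollary}\label{sec}
For any $n\geqslant2$ and $\delta,\Lambda>0$ there is an embedded sphere in $\Sp^{n+1}(1/\sqrt c)$, with sectional curvature greater than $(1-\delta)c$ and $H>\Lambda$, whose flow pinches off.
\end{corollary}

Finally, the coefficient of $H^2$ in Theorem \ref{surf} cannot be lowered.

\begin{theorem}\label{slope}
For $\beta>0$ the following are equivalent.
\begin{enumerateroman}
 \item There is $\gamma>0$ such that every closed surface in $\Sp^3(1/\sqrt c)$ with $H>0$ and $|h|^2<\beta H^2+\gamma c$ shrinks to a round point.
 \item $\beta<1$.
\end{enumerateroman}
\end{theorem}

\begin{remark}
We do not decide Conjecture \ref{C} for $n\geqslant3$. Our examples are modelled on products of a line with a non-round convex hypersurface. For $n\geqslant3$ these violate $|h|^2\leqslant H^2/(n-1)$, which is the limit of the pinching condition at small scales.
\end{remark}

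The examples are long, thin convex prisms with one almost flat face, in which we make a shallow dent. Let $r$ be the width of the prism and $\eta r$ the depth of the dent. The dent shortens the lifetime of a cross-section by a relative amount of order $\eta$. It hardly changes the intrinsic curvature, because convexity is lost only on the almost flat face. The ambient curvature changes the lifetime by a relative amount not much larger than $r^2$. With $r^2\ll\eta\ll r$, the dented part therefore collapses first. Proving a neckpinch by inner and outer barriers is a classical idea, used for dumbbells by Grayson \cite{Gr} and Angenent \cite{An}. Here the neck and the bulges have almost the same size, so we build the barriers from the flows of the cross-sections themselves.

\section{Construction of the initial hypersurface}

By scaling we take $c=1$. In Sections 2--4 we fix $n$ and $a$, let $r>0$ be sufficiently small, and put
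\begin{equation}
 \eta=r^{3/2},\qquad L=r^{-1/8}.
\end{equation}
The constants $C,C_i,c_i$ are positive and independent of $r$. Points of $\R^{n+1}$ are written $x=(y,z)\in\R^n\times\R$, and $D$ denotes the Euclidean derivative.

Parametrize a hemisphere by $\Psi(x)=(rx,1)/\sqrt{1+r^2|x|^2}$, and set
\[
 \bar g=r^{-2}\Psi^*g_{\Sp^{n+1}}
 =\frac{|dx|^2}{1+r^2|x|^2}-\frac{r^2\langle x,dx\rangle^2}{(1+r^2|x|^2)^2}.
\]
On the Euclidean ball $B_{5L}=\{|x|<5L\}$ we have
\begin{equation}\label{metric}
 (1+\theta)^{-1}|dx|^2\leqslant\bar g\leqslant|dx|^2,\qquad
 \theta=(1+25r^2L^2)^2-1=O(r^{7/4}).
\end{equation}
Straight lines are geodesics of $\bar g$ up to parametrization. Hence $\bar\nabla_XX$ is a multiple of $X$ for each constant vector field $X$. By polarization, every smooth function $U$ satisfies
\begin{equation}\label{hess}
 \bar\nabla^2U(X,Y)=D^2U(X,Y)\qquad\text{whenever }dU(X)=dU(Y)=0 .
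\end{equation}

Let $\Phi$ be the convolution of $\max_i|y_i|-1$ with a radial mollifier of small support. Then $\Phi$ is smooth and convex, $\Phi\geqslant\max_i|y_i|-1$, $|D\Phi|\leqslant1$ and $\Phi(0)<0$. Moreover $\Phi(y)=y_n-1$ on a ball $B\subset\R^n$ centered at $e_n=(0,\dots,0,1)$. So $\Omega_0=\{\Phi\leqslant0\}$ is a smooth convex body with a flat face through $e_n$.

Fix the following smooth functions:
\begin{itemize}
 \item $\chi:\R^n\to[0,1]$, with compact support in $B$ and $\chi(e_n)=1$;
 \item $\zeta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$;
 \item a convex $\omega:\R\to[0,\infty)$, with $\omega=0$ on $(-\infty,0]$ and $\omega'=1$ on $[1,\infty)$;
 \item $q(y)=\frac12(a_1y_1^2+\dots+a_{n-1}y_{n-1}^2+a_1y_n^2)$.
\end{itemize}
Define
\begin{equation}
 G(y,z)=\Phi(y)+rq(y)+\eta\chi(y)\zeta(z/L)+r^3z^2+\omega(|z|-4L),
\end{equation}
and let $K_0=\{G\leqslant0\}$, $M_0=\partial K_0$. We will compare $K_0$ with the cylinders over
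\[
 \Omega^+=\{\Phi+rq\leqslant-r^2\},\qquad
 \Omega^-=\{\Phi+rq+\eta\chi\leqslant r^2\}.
\]

\begin{lemma}\label{shape}
$M_0$ is a smoothly embedded sphere, and
\begin{equation}\label{incl}
\begin{gathered}
 K_0\subset B_{5L},\qquad
 K_0\cap\{|z|\leqslant L\}\subset\operatorname{int}\Omega^-\times\R,\\
 \Omega^+\times\{2L\leqslant|z|\leqslant4L\}\subset\operatorname{int}K_0 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
All terms of $G$ other than $\Phi$ are nonnegative. So $\max|y_i|\leqslant1$ and $|z|\leqslant4L+2$ on $K_0$. This gives the first inclusion. The second holds because $\zeta(z/L)=1$ for $|z|\leqslant L$. On $\Omega^+\times\{2L\leqslant|z|\leqslant4L\}$ we have $G\leqslant-r^2+16r^3L^2<0$, which gives the third.

Write $G=G_0+G_1$ with $G_1=\eta\chi(y)\zeta(z/L)$. The function $G_0$ is convex, and $|G_1|+|x\cdot DG_1|\leqslant C\eta$. On $\{G=0\}$ it follows that
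\[
 x\cdot DG\geqslant G_0(x)-G_0(0)-C\eta\geqslant-\Phi(0)-2C\eta>0 .
\]
Since $G(0)<0$, the set $\{G=0\}$ is a smooth radial graph over $\Sp^n$.
\end{proof}

\begin{lemma}\label{curv}
For small $r$, the hypersurface $\Psi(M_0)$ lies in a ball of radius $\delta$ and satisfies (i) and (ii) of Theorem \ref{main}.
\end{lemma}

\begin{proof}
It lies in a ball of radius $5rL$, and $rL\to0$. By \eqref{hess}, its principal curvatures in the unit sphere are the eigenvalues, relative to $\bar g$, of
\begin{equation}\label{sff}
 \frac{D^2G|_{TM_0}}{r\,|dG|_{\bar g}} .
\end{equation}
On $M_0$ we have $|DG|\leqslant2$. The Hessian in the variables $y$ satisfies
\[
 D_y^2G\geqslant(ra_1-C\eta)I\geqslant\tfrac12ra_1I .
\]
Each tangent space meets $\{dz=0\}$ in dimension at least $n-1$. So \eqref{metric} and the min-max principle give $\lambda_2\geqslant a_1/5$.

Let $E=B\times\{L\leqslant|z|\leqslant2L\}$. Outside $E$ the mixed derivatives $G_{y_iz}$ vanish and $G_{zz}\geqslant2r^3$. Hence $D^2G>0$ and $\lambda_1>0$ there. On $E$ we have, uniformly,
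\[
 DG=(e_n,0)+O(r),\qquad r^{-1}D^2G=D^2q+O(r^{1/2}).
\]
The restriction of $D^2q$ to the hyperplane $(e_n,0)^\perp\subset\R^{n+1}$ has eigenvalues $0,a_1,\dots,a_{n-1}$. By \eqref{metric} and \eqref{sff}, $\lambda\to a$ uniformly on $M_0\cap E$ as $r\to0$. Both (i) and (ii) follow.
\end{proof}

\section{Estimates for the cross-sections}

Since $\eta\ll r$, the bodies $\Omega^\pm\subset\R^n$ are smooth and strictly convex. Let $\Omega^\pm(t)$ be their evolutions by the Euclidean mean curvature flow. By the theorems of Gage--Hamilton \cite{GH} for $n=2$ and Huisken \cite{H84} for $n\geqslant3$, they stay smooth and strictly convex, and shrink to points at finite times $T^\pm$. Comparison with a ball shows that $T^\pm\leqslant C$.

Choose $t_1>0$ so that the flow $\Omega_0(t)$ of $\Omega_0$ is smooth on $[0,2t_1]$. By the strong maximum principle, $\Omega_0(t_1)$ is strictly convex. For $(r,s,\sigma)$ near $0\in\R^3$, the boundary of
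\[
 \Omega_{r,s,\sigma}=\{\Phi+rq+s\chi\leqslant\sigma\}
\]
depends smoothly on the parameters, and so does its flow on $[0,2t_1]$. Note that $\Omega^+=\Omega_{r,0,-r^2}$ and $\Omega^-=\Omega_{r,\eta,r^2}$.

We first show that the dent has an effect of first order on the lifetime.

\begin{lemma}\label{gap}
$T^+-T^-\geqslant c_1\eta$.
\end{lemma}

\begin{proof}
Write $\partial\Omega_{r,s,\sigma}(t_1)$ as the graph of a function $f_{r,s,\sigma}$ over $\partial\Omega_0(t_1)$, in the direction of the outer normal. The derivative $\partial_sf$ at $(r,s,\sigma)=0$ equals $J(\cdot,t_1)$, where $J$ solves the linearized equation
\[
 \partial_tJ=\Delta J+|h|^2J\quad\text{on }\partial\Omega_0(t),\qquad
 J(\cdot,0)=-\chi/|D\Phi| .
\]
The initial value is nonpositive and not identically zero. By the strong maximum principle, $J(\cdot,t_1)<0$. Thus $\partial_sf\leqslant-2c_2$ for all small parameters, and
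\[
 f_{r,0,-r^2}-f_{r,\eta,r^2}\geqslant2c_2\eta-Cr^2\geqslant c_2\eta .
\]
So $\Omega^-(t_1)$ lies inside $\Omega^+(t_1)$, at distance at least $c_3\eta$ from its boundary. The speed of $\partial\Omega^+(t)$ is uniformly bounded on $[t_1,2t_1]$. Hence $\Omega^-(t_1)\subset\Omega^+(t_1+c_1\eta)$ for some $c_1>0$, and the comparison principle gives the assertion.
\end{proof}

The next estimate is well known for a single convex solution. We need it uniformly in $r$, and recall the argument, which is due to Tso \cite{Ts}.

\begin{lemma}\label{typeI}
For $0\leqslant t<T^\pm$ we have
\[
 \big(\diam\Omega^\pm(t)\big)^2\leqslant C_1(T^\pm-t),\qquad
 H^2\leqslant\frac{C_1}{T^\pm-t}\quad\text{on }\partial\Omega^\pm(t).
\]
\end{lemma}

\begin{proof}
Let $\rho(t)$ be the inradius of $\Omega^\pm(t)$. We claim that
\begin{equation}\label{ratio}
 \diam\Omega^\pm(t)\leqslant C\rho(t).
\end{equation}
On $[0,t_1]$ this follows from the smooth convergence to $\Omega_0(t)$ as $r\to0$. Let $t\geqslant t_1$. If $n=2$, the isoperimetric ratio is nonincreasing \cite{Ga}. The area of a convex domain is at most its inradius times its perimeter, so \eqref{ratio} follows. If $n\geqslant3$, the ratio of the largest to the smallest principal curvature is bounded at time $t_1$, uniformly in $r$. It remains uniformly bounded by \cite{H84}. Such a pointwise bound controls the ratio of circumradius to inradius \cite[Section 5]{A94}, and \eqref{ratio} follows again.

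Comparison with shrinking balls now gives
\begin{equation}\label{balls}
 \rho(t)^2\leqslant2(n-1)(T^\pm-t)\leqslant\big(\diam\Omega^\pm(t)\big)^2\leqslant C\rho(t)^2 .
\end{equation}
This proves the first assertion.

Fix $t'<T^\pm$, and let $y'$ be the center of a ball of radius $\rho=\rho(t')$ in $\Omega^\pm(t')$. On $[0,t']$ the support function $\varphi=\langle y-y',\nu\rangle$ satisfies $\varphi\geqslant\rho$. We have
\[
 (\partial_t-\Delta)\varphi=|h|^2\varphi-2H,\qquad(\partial_t-\Delta)H=|h|^2H .
\]
At a spatial maximum of $Z=H/(2\varphi-\rho)$ these yield
\[
 \partial_tZ\leqslant Z\Big(4Z-\frac{\rho|h|^2}{2\varphi-\rho}\Big)
 \leqslant Z^2\Big(4-\frac{\rho^2Z}{n-1}\Big).
\]
Initially $Z\leqslant C/\rho$, and $\rho\leqslant C$. So $Z\leqslant C/\rho^2$ on $[0,t']$. At time $t'$, \eqref{ratio} gives $\varphi\leqslant C\rho$, hence $H\leqslant C/\rho$. The second assertion follows from \eqref{balls}.
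\end{proof}

\section{Formation of the neckpinch}

In this section $M_0=\partial K_0$ is any closed connected embedded hypersurface satisfying \eqref{incl}. Let $M_t=\partial K_t$, $0\leqslant t<T$, be its mean curvature flow in the metric $\bar g$. This is the flow in the unit sphere, with time multiplied by $r^{-2}$. It stays in $B_{5L}$, which is a convex geodesic ball.

At a point of $M_t$ take a Euclidean orthonormal basis $E_1,\dots,E_n$ of the tangent space. Let $(g^{ij})$ be the inverse of $(\bar g(E_i,E_j))$, and put
\[
 \cL U=\partial_tU-g^{ij}D^2U(E_i,E_j)
\]
for an ambient function $U(x,t)$. By \eqref{metric},
\begin{equation}\label{gij}
 I\leqslant(g^{ij})\leqslant(1+\theta)I\leqslant2I .
\end{equation}
By \eqref{hess}, $(\partial_t-\Delta)(U\circ F)=\cL U$ at critical points of $U|_{M_t}$. We will use the following form of the maximum principle. \emph{Suppose that $U$ is continuous and is negative on the hypersurface at the starting time. Suppose also that $U$ is smooth near each point of $M_t$ at which $U=0$ and $U|_{M_t}$ is maximal, and that $\cL U<0$ there. Then $U$ stays negative on $M_t$.}

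The first estimate says that the dented part disappears shortly after time $T^-$.

\begin{lemma}\label{outer}
There is a time $t_*$ with $|t_*-T^-|\leqslant Cr^2$ such that, if $T>t_*$, then $M_{t_*}\cap\{z=0\}=\emptyset$.
\end{lemma}

\begin{proof}
For $t<T^-$ let
\[
 d(y,t)=\operatorname{dist}(y,\Omega^-(t)),\qquad
 \varepsilon(z,t)=e^{-L/2}\Big(\frac{T^-}{T^--t}\Big)^p\cosh z,
\]
where $p>C_1+2T^-$ is independent of $r$. On $M_0$ we have $d<\varepsilon$. Indeed, $d=0$ for $|z|\leqslant L$ by \eqref{incl}, while $d\leqslant5L<\frac12e^{L/2}\leqslant\varepsilon$ for $|z|\geqslant L$.

Consider a point where $(d-\varepsilon)|_{M_t}$ has a zero maximum. There $d>0$, so $d$ is smooth and $D^2d\geqslant0$. The Euclidean normal of $M_t$ is parallel to $(D_yd,-\varepsilon_z)$, which lies in the kernel of $D^2d$. Hence the trace of $D^2d$ over the tangent space is its full trace. Let $\kappa_i$ be the principal curvatures of $\partial\Omega^-(t)$ at the point nearest to $y$. By \eqref{gij} and Lemma \ref{typeI},
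\[
 \cL d\leqslant\sum_i\kappa_i-\sum_i\frac{\kappa_i}{1+d\kappa_i}
 \leqslant d\sum_i\kappa_i^2\leqslant\frac{C_1\varepsilon}{T^--t},
 \qquad
 \cL\varepsilon\geqslant\frac{p\,\varepsilon}{T^--t}-2\varepsilon .
\]
Thus $\cL(d-\varepsilon)<0$. We conclude that $d<\varepsilon$ on $M_t$ for $t<\min\{T,T^-\}$.

Put $t_2=T^--r^2$ and choose $y_0\in\Omega^-(t_2)$. Since $e^{-L/2}$ decays faster than any power of $r$, we have $\varepsilon(z,t_2)\leqslant r\cosh z$. Also $\diam\Omega^-(t_2)\leqslant\sqrt{C_1}\,r$. So, if $T>t_2$,
\[
 |y-y_0|^2<C_2r^2\cosh2z\quad\text{on }M_{t_2},\qquad C_2=(1+\sqrt{C_1})^2 .
\]
For $t\geqslant t_2$ set
\[
 U=|y-y_0|^2+(t-t_2)-C_2r^2e^{8(t-t_2)}\cosh2z .
\]
The trace of $D^2|y-y_0|^2$ over any hyperplane is at least $2(n-1)$. Also $\cL(e^{8t}\cosh2z)\geqslant0$ by \eqref{gij}. Hence $\cL U\leqslant1-2(n-1)<0$, and $U$ stays negative on $M_t$. At time $t_*=t_2+2C_2r^2$, however, $U>0$ on $\{z=0\}$.
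\end{proof}

The second estimate says that the undented parts survive until that time.

\begin{lemma}\label{inner}
There are open balls $B^+\subset\{z>0\}$ and $B^-\subset\{z<0\}$ which lie in $K_t$ for all $t\in[0,T)\cap[0,t_*]$.
\end{lemma}

\begin{proof}
To absorb the ambient curvature we speed up the flow of $\Omega^+$ slightly. Put
\[
 \Omega'(t)=\Omega^+((1+\theta)t),\qquad T'=\frac{T^+}{1+\theta},\qquad
 \ell(t)=\frac14\sqrt{\frac{T'-t}{C_1}} .
\]
By Lemma \ref{gap} and \eqref{metric},
\begin{equation}\label{margin}
 T'-t_*\geqslant c_1r^{3/2}-Cr^{7/4}-Cr^2\geqslant\tfrac12c_1\eta .
\end{equation}
Lemma \ref{typeI} gives $H\leqslant1/(4\ell)$ on $\partial\Omega'(t)$. By Blaschke's rolling theorem, each boundary point is touched by a ball of radius $4\ell$ contained in $\Omega'(t)$. So the signed distance $d(y,t)$ to $\partial\Omega'(t)$, taken positive inside, is smooth on $\{d<4\ell\}$.

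Fix a smooth nondecreasing function $\psi$ with $\psi(s)=s$ for $s\leqslant1$ and $\psi(s)=\frac32$ for $s\geqslant2$. For $t<T'$ define the smooth functions
\[
 w(y,t)=\ell\,\psi(d/\ell),\qquad
 \varepsilon(z,t)=e^{-L/2}\Big(\frac{T'}{T'-t}\Big)^p\cosh(z-3L).
\]
We claim that $w<\varepsilon$ on $M_t$, if $p$ is a sufficiently large constant.

On $M_0$, \eqref{incl} gives $w<0$ where $|z-3L|\leqslant L$. Elsewhere $w\leqslant C<\frac12e^{L/2}\leqslant\varepsilon$. Now consider a point where $(w-\varepsilon)|_{M_t}$ has a zero maximum. There $d>0$, and we distinguish two cases.

If $d<\ell$, then $w=d$ nearby. Let $\kappa_i$ be the principal curvatures at the nearest point of $\partial\Omega'(t)$. We have $\partial_td=-(1+\theta)\sum\kappa_i$. The form $-D^2d$ is nonnegative, with trace $\sum\kappa_i/(1-d\kappa_i)$. By \eqref{gij},
\[
 \cL w\leqslant(1+\theta)\sum_i\Big(\frac{\kappa_i}{1-d\kappa_i}-\kappa_i\Big)
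 \leqslant4d\sum_i\kappa_i^2\leqslant\frac{4C_1\varepsilon}{T'-t}.
\]

If $d\geqslant\ell$, then $\varepsilon=w\geqslant\ell$. We have $|\ell'|\leqslant C/\ell$, and $|\partial_td|+|D^2d|\leqslant C/\ell$ on $\{0\leqslant d\leqslant2\ell\}$. Therefore
\[
 \cL w\leqslant\frac{C}{\ell}=\frac{16CC_1\ell}{T'-t}\leqslant\frac{16CC_1\varepsilon}{T'-t}.
\]

In both cases the constant is independent of $p$ and $r$. Since $\cL\varepsilon\geqslant p\varepsilon/(T'-t)-2\varepsilon$, a large $p$ makes $\cL(w-\varepsilon)<0$. This proves the claim.

Let $\ell_*=\ell(t_*)$. By \eqref{margin}, $c_4\sqrt\eta\leqslant\ell_*\leqslant C$. Let $y_1$ be the center of a ball of radius $4\ell_*$ in $\Omega'(t_*)$, and let $B^+$ be the Euclidean ball of radius $\ell_*$ about $(y_1,3L)$. The bodies $\Omega'(t)$ decrease in $t$. Hence on $B^+\times[0,t_*]$,
\[
 w\geqslant\min\{d,\ell\}\geqslant\ell_*\geqslant c_4\sqrt\eta,\qquad
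 \varepsilon\leqslant Ce^{-L/2}\eta^{-p}<c_4\sqrt\eta .
\]
By the claim, $M_t$ does not meet $B^+$ for $t\leqslant t_*$. Since $B^+\subset K_0$ by \eqref{incl}, it stays in $K_t$. Replacing $3L$ by $-3L$ gives $B^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $M_0$ from Section 2, with $r$ small. Lemma \ref{curv} gives (i) and (ii). Suppose that $T>t_*$. By Lemma \ref{outer}, the connected hypersurface $M_{t_*}$ lies on one side of $\{z=0\}$, and so does the region $K_{t_*}$ which it bounds. This contradicts Lemma \ref{inner}. Hence $T\leqslant t_*$, and $B^\pm\subset K_t$ for all $t<T$. This is (iii). The last assertion holds because (i), (ii) and \eqref{incl} persist under small $C^2$ perturbations.
\end{proof}

\begin{proof}[Proof of Corollary \ref{max}]
Being connected, $\mathcal U$ contains a point with $\lambda_1=0$. Being open, it contains a relative neighborhood of some $a=(0,a_1,\dots,a_{n-1})$ with $a_1>0$. Apply Theorem \ref{main} with $\delta$ small.
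\end{proof}

\begin{proof}[Proofs of Corollary \ref{sec} and Theorem \ref{surf}]
Apply Theorem \ref{main} with $a_1=\dots=a_{n-1}=6\Lambda$, and with a small $\delta'$ in place of $\delta$. Then $H\geqslant\lambda_1+\lambda_2>\Lambda$, and
\[
 \lambda_i\lambda_j>-\delta'(6\Lambda+\delta')>-\delta/2\qquad(i\ne j).
\]
By the Gauss equation, the curvature operator has eigenvalues $1+\lambda_i\lambda_j>1-\delta$. This proves Corollary \ref{sec}. For $n=2$ we get $|h|^2=H^2-2\lambda_1\lambda_2<H^2+\delta$, which proves Theorem \ref{surf}.
\end{proof}

\section{Convergence below the critical coefficient}

\begin{proof}[Proof of Theorem \ref{slope}]
Theorem \ref{surf} shows that (i) implies (ii). For the converse we may assume $c=1$ and $\frac12<\beta<1$. Put $b=\sqrt{2\beta-1}$ and fix $k\in(b,1)$. Let $f$ solve
\[
 ff''=(k-f')^2,\qquad f(0)=1,\quad f'(0)=b .
\]
Then $b\leqslant f'<k$. So $f$ exists on $[0,\infty)$, and $1+bs\leqslant f(s)\leqslant1+ks$. From $\big(1/(k-f')\big)'=1/f\leqslant1/(1+bs)$ we get $k-f'\geqslant c_5/\log(2+s)$. It follows that
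\[
 (f-sf')'=-\frac{s(k-f')^2}{f}
\]
has integral $-\infty$. Hence there is $s_0$ such that $f-sf'\leqslant0$ for $s\geqslant s_0$. Choose $\epsilon>0$ with $\epsilon^2(s_0^2+f(s_0)^2)<4$, and set
\[
 \phi(H)=\epsilon f(H/\epsilon),\qquad\gamma=\epsilon^2/2 .
\]

Let $\mu=\lambda_2-\lambda_1$, so that $2|h|^2=H^2+\mu^2$. The hypothesis gives $\mu^2<b^2H^2+\epsilon^2$, hence $\mu<\phi(H)$ on $M_0$. We show that this inequality is preserved. Where $\mu>0$, the evolution equations of \cite{H87} read, in a principal frame,
\begin{align*}
 (\partial_t-\Delta)H&=H(|h|^2+2),\\
 (\partial_t-\Delta)\mu&=-\frac4\mu\big(h_{112}^2+h_{122}^2\big)+\mu(|h|^2-2).
\end{align*}
The first equation holds everywhere. It shows that $H$ stays positive and that $T<\infty$. The Codazzi equations give $2h_{122}=\nabla_1(H+\mu)$ and $2h_{112}=\nabla_2(H-\mu)$. At a first zero of $\mu-\phi(H)$ we have $\nabla\mu=\phi'\nabla H$, and therefore
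\[
 0\leqslant(\partial_t-\Delta)(\mu-\phi)
 \leqslant\Big(\phi''-\frac{(1-\phi')^2}{\phi}\Big)|\nabla H|^2
 +(\phi-H\phi')|h|^2-2(\phi+H\phi').
\]
The gradient term is nonpositive, since $\phi\phi''=(k-\phi')^2$. If $H\geqslant\epsilon s_0$, then $\phi-H\phi'\leqslant0$. If $H\leqslant\epsilon s_0$, then $|h|^2<2$ by the choice of $\epsilon$. In either case the right side is negative, a contradiction. Thus
\begin{equation}\label{pinch}
 \lambda_2-\lambda_1<\epsilon+kH\qquad\text{on }M_t,\quad0\leqslant t<T .
\end{equation}

Choose points $(x_j,t_j)$, with $t_j\to T$, at which $|h|$ attains its maximum over $M\times[0,t_j]$. Rescale so that this maximum is $1$. A subsequence converges smoothly to a complete connected nonflat mean curvature flow in $\R^3$. By \eqref{pinch} the limit satisfies $\lambda_1\geqslant\frac{1-k}{2}H\geqslant0$, and $H>0$ by the strong maximum principle. Hamilton \cite{Ha} proved that a complete strictly convex hypersurface with $\lambda_1/H$ bounded below by a positive constant is compact. Hence $M_{t_j}$ is strictly convex for large $j$, and Theorem \ref{B} completes the proof.
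\end{proof}

\begin{thebibliography}{99}

\bibitem{A94} B. Andrews, Contraction of convex hypersurfaces in Euclidean space, \emph{Calc. Var. Partial Differential Equations} \textbf{2} (1994), 151--171.

\bibitem{A02} B. Andrews, Positively curved surfaces in the three-sphere, \emph{Proceedings of the ICM (Beijing, 2002)}, Vol. II, 221--230.

\bibitem{AC} B. Andrews and X. Chen, Curvature flow in hyperbolic spaces, \emph{J. Reine Angew. Math.} \textbf{729} (2017), 29--49.

\bibitem{An} S. Angenent, Shrinking doughnuts, in \emph{Nonlinear Diffusion Equations and Their Equilibrium States, 3}, Birkh\"auser, 1992, 21--38.

\bibitem{BN} C. Baker and H. T. Nguyen, Evolving pinched submanifolds of the sphere by mean curvature flow, \emph{Math. Z.} \textbf{303} (2023), Paper No. 50.

\bibitem{Ga} M. Gage, An isoperimetric inequality with applications to curve shortening, \emph{Duke Math. J.} \textbf{50} (1983), 1225--1229.

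\bibitem{GH} M. Gage and R. Hamilton, The heat equation shrinking convex plane curves, \emph{J. Differential Geom.} \textbf{23} (1986), 69--96.

\bibitem{Ge} C. Gerhardt, Curvature flows in the sphere, \emph{J. Differential Geom.} \textbf{100} (2015), 301--347.

\bibitem{Gr} M. Grayson, A short note on the evolution of a surface by its mean curvature, \emph{Duke Math. J.} \textbf{58} (1989), 555--558.

\bibitem{Ha} R. Hamilton, Convex hypersurfaces with pinched second fundamental form, \emph{Comm. Anal. Geom.} \textbf{2} (1994), 167--172.

\bibitem{H84} G. Huisken, Flow by mean curvature of convex surfaces into spheres, \emph{J. Differential Geom.} \textbf{20} (1984), 237--266.

\bibitem{H86} G. Huisken, Contracting convex hypersurfaces in Riemannian manifolds by their mean curvature, \emph{Invent. Math.} \textbf{84} (1986), 463--480.

\bibitem{H87} G. Huisken, Deforming hypersurfaces of the sphere by their mean curvature, \emph{Math. Z.} \textbf{195} (1987), 205--219.

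\bibitem{LX} L. Lei and H. W. Xu, A new version of Huisken's convergence theorem for mean curvature flow in spheres, arXiv:1505.07217.

\bibitem{LX2} L. Lei and H. W. Xu, Mean curvature flow of arbitrary codimension in spheres and sharp differentiable sphere theorem, arXiv:1506.06371.

\bibitem{LXYZ} K. F. Liu, H. W. Xu, F. Ye and E. T. Zhao, The extension and convergence of mean curvature flow in higher codimension, arXiv:1104.0971.

\bibitem{Pu} D. Pu, A sharp convergence theorem for the mean curvature flow in spheres I, arXiv:2103.07702.

\bibitem{SX} K. Shiohama and H. W. Xu, The topological sphere theorem for complete submanifolds, \emph{Compositio Math.} \textbf{107} (1997), 221--232.

\bibitem{Ts} K. Tso, Deforming a hypersurface by its Gauss--Kronecker curvature, \emph{Comm. Pure Appl. Math.} \textbf{38} (1985), 867--882.

\end{thebibliography}

\end{document}
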